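\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remarks}[definition]{Remarks}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}

\renewcommand\theenumi{\alph{enumi}}
\renewcommand\labelenumi{\textup{\theenumi)}}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
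\newcommand{\Kt}{K^{\mathrm{top}}}
\newcommand{\rra}{\rightrightarrows}

\begin{document}

\begin{center}
{\Large\bf The Baum--Connes map of a singular foliation\\ via Dirac algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Androulidakis and Skandalis attached an assembly map to every singular foliation which is nicely decomposed by Lie groupoids with smooth classifying spaces, and proved that it is bijective when these groupoids are amenable. We give a short proof of their theorem. The Dirac element of each groupoid is replaced by an equivariant $*$-homomorphism. Tensor products of these homomorphisms commute exactly, so the assembly map comes from a single $*$-homomorphism and no deformation groupoid is needed. The proof also shows that the map is independent of the auxiliary choices, and that the Baum--Connes conjecture is only needed for the strata.
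\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A singular foliation $(M,\cF)$ has a holonomy groupoid $H(\cF)$ and a $C^*$-algebra $C^*(M,\cF)$, both introduced by Androulidakis and Skandalis in \cite{AS1}. The topology of $H(\cF)$ is usually too bad for the Baum--Connes map of a locally compact groupoid \cite{Tu} to make sense. In \cite{AS}, the same authors nevertheless constructed an assembly map for a large class of foliations, and showed that it computes $K_*(C^*(M,\cF))$ in the amenable case. The purpose of this paper is to reach this result by a simpler route.

\subsection{The problem}

A \emph{nice decomposition} cuts $M$ into saturated strata $Y_0,Y_1,\dots$ Near $Y_k$, the foliation is defined by a Lie groupoid $\cG_k$ which agrees with $H(\cF)$ over $Y_k$. The part $\cG'_k$ of $\cG_k$ lying away from $Y_k$ is mapped to $\cG_{k-1}$ by a submersion $q_k$:
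\[
\cG_0\xleftarrow{\ q_1\ }\cG'_1\subset\cG_1\xleftarrow{\ q_2\ }\cG'_2\subset\cG_2\longleftarrow\cdots
\]
For the action of $SL(2,\R)$ on $\R^2$, for instance, $\cG_1$ is the action groupoid and $\cG_0$ is the pair groupoid of $\R^2\setminus\{0\}$.

Each of these groupoids has a Baum--Connes map, and one wants to glue them. The obstacle is that these maps, and the maps between their domains, are $KK$-classes. A square which commutes in $KK$-theory does induce a class between mapping cones, but this class is not unique. In \cite[\S\S5.2--5.3]{AS} a preferred class is obtained from double deformations to the normal cone, glued into a longitudinally smooth groupoid.

\subsection{The left hand side}

\paragraph{The height one case.}
The Baum--Connes map of a Lie groupoid $G$ with smooth classifying space is the descent of an equivariant class, the Dirac element. \emph{Before} descending, we replace this class by an equivariant $*$-homomorphism $\eps:P\to C_0(G^{(0)})$. We call $P$ a \emph{Dirac algebra}. Choose Dirac algebras $P_0$ for $\cG_0$ and $P_1$ for $\cG_1$, with no relation between them, and use their tensor product for $\cG'_1$. The diagram of $*$-homomorphisms
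\[
\xymatrix@C=3.5pc{
P_0\rtimes\cG_0\ar[d]_{\eps_0}&(P_1\otimes q_1^*P_0)\rtimes\cG'_1\ar[l]_-{\eps_1\otimes1}\ar[r]^-{1\otimes\eps_0}\ar[d]^{\eps_1\otimes\eps_0}&P_1\rtimes\cG_1\ar[d]^{\eps_1}\\
C^*(\cG_0)&C^*(\cG'_1)\ar[l]\ar[r]&C^*(\cG_1)}
\]
then commutes exactly. (The arrows pointing left include integration along the fibers of $q_1$.) Its three columns induce the three Baum--Connes maps. The left hand side is the $K$-theory of the mapping telescope of the first row. Larger height needs no further idea.

\paragraph{The main result.}
\begin{thm}\label{thm:main}
Let $(M,\cF)$ be a singular foliation with a nice decomposition $(\cG_k)$ of finite or infinite height. Assume that the classifying space for proper actions of each $\cG_k$ is a manifold.
\begin{enumerate}
\item There are a left hand side $\Kt_*(M,\cF)$ and an assembly map
\[
\mu:\Kt_*(M,\cF)\to K_*(C^*(M,\cF))
\]
which, up to canonical isomorphism, depend only on the decomposition. Together with the Baum--Connes maps of the $\cG_k$ and the $\cG'_k$, the map $\mu$ forms a morphism of Mayer--Vietoris sequences.
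\item If the full Baum--Connes map of every $H(\cF)|_{Y_k}$ is an isomorphism, then so is $\mu$. This applies when the full Baum--Connes maps of all the $\cG_k$ and $\cG'_k$ are isomorphisms.
\item If the $\cG_k$ are amenable, then $\mu$ is an isomorphism, and the full and reduced $C^*$-algebras of $(M,\cF)$ coincide.
\end{enumerate}
\end{thm}

This contains Theorems 0.1 and 5.13 of \cite{AS}; see Remarks \ref{rem:compare} for a comparison.

\paragraph{Earlier work.}
The telescope and its filtration are taken from \cite[\S3]{AS}, and the induced space in Lemma \ref{lem:absorb} from \cite[\S5.1.2]{AS}. We prove what we need about them, and no result of \cite{AS} is assumed. The Dirac element goes back to Kasparov \cite{Kas}. Studying the functoriality of assembly maps by tensoring with it is the method of Meyer and Nest \cite{MN}. That an equivariant $KK$-class can be written as a fraction of two homomorphisms is due to Lafforgue \cite{Laf1} for groups and to Oyono-Oyono \cite[Appendix]{Laf2} for groupoids. It is also used in \cite[\S5.1.3]{AS}, but only after descent. Our contribution is to use it before descent and to take tensor products.

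From Baum--Connes theory we quote two results, due to Emerson and Meyer \cite{EM} and to Tu \cite{Tu1}. Both concern a single groupoid. We do not use deformation groupoids, longitudinally smooth groupoids, $E$-theory, or smooth maps between classifying spaces.

\paragraph{Structure of the paper.}
\begin{itemize}
\item Section \ref{sec:nice} recalls nice decompositions and identifies the subquotients of $C^*(M,\cF)$.
\item Section \ref{sec:dirac} constructs Dirac algebras and studies their tensor products.
\item Section \ref{sec:assembly} defines the assembly map and proves Theorem \ref{thm:main}.
\end{itemize}

\begin{notation}
Lie groupoids are second countable and Hausdorff. The latter is also a standing hypothesis of the construction in \cite[\S0.2 and \S5.1.1]{AS}. Coefficient algebras are separable. Unless otherwise stated, groupoid algebras, crossed products and Baum--Connes maps are the \emph{full} ones. Kasparov products are written as compositions. We put $SA=C_0((0,\infty),A)$.
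\end{notation}

\section{Nice decompositions and the foliation algebra}\label{sec:nice}

\subsection{Notation and standard facts}

\paragraph{Algebras with a groupoid action.}
For a Lie groupoid $G$, we use the $G$-algebras and the groups $KK_G$ of Le Gall \cite{LeGall}; see also \cite[\S\S2--3]{EM}. The tensor product of $G$-algebras is the maximal one, balanced over $C_0(G^{(0)})$. Its unit is $\one=C_0(G^{(0)})$, and $\one\rtimes G=C^*(G)$. Tensoring with a $G$-algebra, pulling back by a groupoid morphism and taking the crossed product all preserve short exact sequences and mapping cones, and all extend to functors on Kasparov groups.

\paragraph{Integration along the fibers.}
Let $q:G\to G'$ be a morphism of Lie groupoids which is a submersion, and an open inclusion on objects. Let $\Omega^{1/2}$ denote the half densities on $\ker ds\oplus\ker dt$. As $\ker dq$ lies in both summands, $\Omega^{1/2}G=q^*\Omega^{1/2}G'\otimes\Omega^1(\ker dq)$. So for a $G'$-algebra $B$, the formula $(q_!a)(\gamma)=\int_{q^{-1}(\gamma)}a$ makes sense on compactly supported sections. It defines a $*$-homomorphism by Fubini's theorem, and it is continuous for the inductive limit topologies. By the disintegration theorem \cite{Ren,MW}, representations continuous in this topology are bounded for the full norm. We obtain a $*$-homomorphism, natural in $B$,
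\[
q_!:(q^*B)\rtimes G\longrightarrow B\rtimes G'.
\]

\paragraph{The foliation algebra.}
A singular foliation is a locally finitely generated module $\cF$ of compactly supported vector fields, closed under brackets. A bi-submersion is a manifold $V$ with submersions $s,t:V\to M$ such that $s^{-1}\cF=t^{-1}\cF=C_c^\infty(\ker ds)+C_c^\infty(\ker dt)$. Morphisms are smooth maps commuting with $s$ and $t$. We only consider bi-submersions adapted to the path holonomy atlas. An $s$-connected Lie groupoid defining $\cF$ on an open set is one of these. We use three facts from \cite[\S\S3--5]{AS1}.
\begin{itemize}
\item[(F1)] Every bi-submersion maps to $H(\cF)$. Two points $v\in V$ and $v'\in V'$ have the same image if and only if some morphism defined near $v$ sends $v$ to $v'$.
\item[(F2)] There are linear maps $Q_V:C_c^\infty(V;\Omega^{1/2})\to C^*(M,\cF)$ whose images span a dense subalgebra. They turn composition and inversion of bi-submersions into product and adjoint. If a morphism $\varphi:V\to V'$ is a submersion, then $Q_V=Q_{V'}\circ\varphi_!$.
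\item[(F3)] The nondegenerate representations of $C^*(M,\cF)$ on separable Hilbert spaces are exactly the integrated forms of the representations $(\nu,\cH,\chi)$ of $H(\cF)$. Here $\nu$ is a measure on $M$, quasi-invariant for every bi-submersion, $\cH$ is a measurable field of Hilbert spaces, and $\chi$ is a unitary action of $H(\cF)$, measurable on every bi-submersion. The integrated form is given on each $Q_V(a)$ by the same formula as for a Lie groupoid.
\end{itemize}

\subsection{The strata of a nice decomposition}

\begin{definition}[{\cite[Definition 1.4]{AS}}]
A \emph{nice decomposition} of $(M,\cF)$ consists of the following data, indexed by $k\in\N$.
\begin{enumerate}
\item Open sets $W_k$ covering $M$, such that each $\Omega_k=W_0\cup\dots\cup W_k$ is saturated. We put $\Omega_{-1}=\emptyset$, $U_k=W_k\cap\Omega_{k-1}$ and $Y_k=\Omega_k\setminus\Omega_{k-1}=W_k\setminus U_k$.
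\item Lie groupoids $\cG_k\rra W_k$ defining $\cF|_{W_k}$, taken $s$-connected as in \cite[\S1.2]{AS}, such that $\cG_k|_{Y_k}\to H(\cF)|_{Y_k}$ is bijective. We put $\cG'_k=\cG_k|_{U_k}$.
\item For $k\ge1$, morphisms $q_k:\cG'_k\to\cG_{k-1}$ which are submersions and are given on objects by an inclusion $U_k\subset W_{k-1}$.
\end{enumerate}
A decomposition of finite height $n$ is included by taking $W_k=\emptyset$ for $k>n$.
\end{definition}

Put $A=C^*(M,\cF)$ and $A_k=\overline{C_0(\Omega_k)A}$. The $A_k$ form an increasing sequence of ideals with dense union, and $A_{-1}=0$. The map $Q_{\cG_k}$ is a $*$-homomorphism by (F2), and it is bounded for the full norm by (F3). It therefore extends to $e_k:C^*(\cG_k)\to A_k$. Since $q_k$ is a morphism of bi-submersions, (F2) gives
\begin{equation}\label{eq:e}
e_{k-1}\circ(q_k)_!=e_k\quad\text{on the ideal }C^*(\cG'_k)\subset C^*(\cG_k).
\end{equation}

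\begin{lemma}\label{lem:strata}
The map $e_k$ induces an isomorphism of $C^*(\cG_k|_{Y_k})=C^*(\cG_k)/C^*(\cG'_k)$ onto $A_k/A_{k-1}$.
\end{lemma}

\begin{proof}
Let $V$ be a bi-submersion and let $v\in V$ lie over $Y_k$. Let $\gamma\in\cG_k$ have the same image in $H(\cF)$. By (F1) there are local morphisms $\varphi$ from $V$ to $\cG_k$ and $\psi$ from $\cG_k$ to $V$ with $\varphi(v)=\gamma$ and $\psi(\gamma)=v$. The map $\varphi\circ\psi$ commutes with $s$. Near $\gamma$ it is the identity on the $s$-fiber of $\gamma$, since this fiber injects into $H(\cF)$. Hence its differential at $\gamma$ is invertible, and $\varphi$ is a submersion near $v$.

\emph{Surjectivity.} The ideal $A_k$ is the closed span of the $Q_V(a)$ with $a$ supported over $\Omega_k$. By a partition of unity, we may assume that $a$ is supported either over $\Omega_{k-1}$ or in the domain of a submersion $\varphi$ as above. Then either $Q_V(a)\in A_{k-1}$ or $Q_V(a)=e_k(\varphi_!a)$.

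\emph{Injectivity.} Take a faithful nondegenerate representation $\pi$ of $C^*(\cG_k|_{Y_k})$ on a separable Hilbert space. Disintegrate it \cite{Ren,MW} into a representation $(\nu,\cH,\chi)$ of $\cG_k|_{Y_k}=H(\cF)|_{Y_k}$, and view $\nu$ as a measure on $M$ carried by $Y_k$. We have just seen that near any point over $Y_k$, a bi-submersion is the product of an open subset of $\cG_k$ with a ball. So $\nu$ is quasi-invariant, and $\chi$ is measurable, for every bi-submersion. By (F3) we get a representation $\tilde\pi$ of $A$. It vanishes on $A_{k-1}$ because $\nu(\Omega_{k-1})=0$, and $\tilde\pi(e_k(a))=\pi(a|_{Y_k})$. Thus $e_k(a)\in A_{k-1}$ implies $a|_{Y_k}=0$.
\end{proof}

\section{Dirac algebras of Lie groupoids}\label{sec:dirac}

\subsection{The Baum--Connes map of a single groupoid}

A \emph{classifying manifold} for a Lie groupoid $G$ is a submersion $p:X\to G^{(0)}$ with a smooth proper action of $G$, such that every second countable locally compact proper $G$-space has a continuous equivariant map to $X$, unique up to equivariant homotopy. The hypothesis of Theorem \ref{thm:main} is that every $\cG_k$ has one.

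Let $TX=\ker dp$ be the vertical tangent bundle and put $\cC=C_0(TX)$. The Dolbeault operators on the fibers of $TX\to G^{(0)}$ define the \emph{Dirac element} $D\in KK_G(\cC,\one)$. Here are the two results that we quote.

\begin{thm}[Emerson--Meyer]\label{thm:EM}
Let $X$ be a classifying manifold for $G$.
\begin{enumerate}
\item The pull-back $p^*D$ is invertible in $KK_{X\rtimes G}$.
\item For every $G$-algebra $B$, there is an isomorphism $\Kt_*(G;B)\simeq K_*((\cC\otimes B)\rtimes G)$ under which the Baum--Connes map with coefficients in $B$ is the map induced by $D\otimes1_B$.
\end{enumerate}
\end{thm}

In the terminology of \cite{EM}, $\cC$ is a local symmetric Kasparov dual of $X$ by \cite[\S7]{EM}. Statements a) and b) hold for any such dual of a universal proper space; see \cite[\S4]{EM} and \cite[Theorem 6.12]{EM} respectively. Statement b) is also the starting point of \cite[\S5.1.2]{AS}.

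\begin{thm}[Tu \cite{Tu1}]\label{thm:Tu}
The Baum--Connes map of an amenable, second countable, locally compact Hausdorff groupoid with a Haar system is an isomorphism.
\end{thm}

\subsection{The Dirac element as a homomorphism}

\begin{definition}
A class $x\in KK_G(B_0,B_1)$, for instance that of an equivariant homomorphism, is a \emph{$K$-equivalence} if, for every morphism of Lie groupoids $q:L\to G$ and every $L$-algebra $B$, the class $q^*x\otimes1_B$ induces an isomorphism
\[
K_*((q^*B_0\otimes B)\rtimes L)\longrightarrow K_*((q^*B_1\otimes B)\rtimes L).
\]
\end{definition}

Invertible classes are $K$-equivalences. The notion is stable under pull-backs and under tensoring with an identity. If two of $x$, $y$, $y\circ x$ are $K$-equivalences, so is the third.

The next lemma is a version of the decomposition of Lafforgue and Oyono-Oyono. We include a direct proof.

\begin{lemma}\label{lem:rectify}
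Let $\cC$ be a $G$-algebra and $D\in KK_G(\cC,\one)$. There are a $G$-algebra $P$ and equivariant homomorphisms $f:P\to\cC$ and $\eps:P\to\one$ such that $f$ is a $K$-equivalence and $[\eps]=D\circ[f]$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo compact operators. Represent $D$ by equivariant representations $\phi_\pm$ of $\cC$ on $G$-Hilbert $\one$-modules $\cE_\pm$ and an operator $F:\cE_+\to\cE_-$, so that
\[
F\phi_+(c)\equiv\phi_-(c)F,\qquad(F^*F-1)\phi_+(c)\equiv0,\qquad(FF^*-1)\phi_-(c)\equiv0 .
\]
Moreover $F$ is almost invariant: if $\delta$ is the difference between $t^*F$ and the image of $s^*F$ under the action, then $\delta\,t^*\phi_+(c)$ and $t^*\phi_-(c)\,\delta$ are compact for $c\in t^*\cC$.

Put $\cH=\cE_+\oplus\cE_-\oplus\one$. For $\theta\in[0,\pi/2]$, define $R_\theta:\cE_+\to\cH$ and $\sigma(c)(\theta)\in\cL(\cH)$ by
\[
R_\theta=\begin{pmatrix}\cos\theta\\ \sin\theta\,F\\0\end{pmatrix},\qquad
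\sigma(c)(\theta)=\begin{pmatrix}
\cos^2\theta\,\phi_+(c)&\cos\theta\sin\theta\,\phi_+(c)F^*&0\\
\cos\theta\sin\theta\,F\phi_+(c)&\sin^2\theta\,\phi_-(c)&0\\
0&0&0\end{pmatrix}.
\]
Then
\begin{equation}\label{eq:R}
\sigma(c)(\theta)\equiv R_\theta\phi_+(c)R_\theta^*,\qquad(R_\theta^*R_\theta-1)\phi_+(c)\equiv0 .
\end{equation}
View $\one$ as the lower right corner of $\cK(\cH)$, and put
\begin{align*}
J&=\{h\in C([0,\pi/2],\cK(\cH));\ h(0)=0,\ h(\pi/2)\in\one\},\\
P&=\{(c,h)\in\cC\oplus C([0,\pi/2],\cL(\cH));\ h-\sigma(c)\in J\}.
\end{align*}

The map $\sigma$ is bounded, $C_0(G^{(0)})$-linear and $*$-preserving, and $\sigma(c)J\subset J$. It is multiplicative modulo $J$: by \eqref{eq:R} it is multiplicative modulo compact operators, and it is exactly multiplicative at the two endpoints. Hence $P$ is a separable $C_0(G^{(0)})$-algebra. The action of $G$ carries $s^*\sigma$ to $t^*\sigma$, up to entries of the form $\cos\theta\sin\theta\,\delta\,t^*\phi_+(c)$ and their adjoints. These lie in $t^*J$. So the action carries $s^*P$ onto $t^*P$, and $P$ is a $G$-algebra. We define equivariant homomorphisms $f$ and $\eps$ by
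\[
f(c,h)=c,\qquad h(\pi/2)=0\oplus\phi_-(c)\oplus\eps(c,h).
\]

The map $f$ is onto. Its kernel $J$ is the mapping cone of the corner embedding $\one\to\cK(\cH)$, which is invertible in $KK_G$. Therefore every $(q^*J\otimes B)\rtimes L$ has zero $K$-theory, and $f$ is a $K$-equivalence.

Finally, let $(c,h)\in P$ act by $\phi_+(c)$ on $\cE_+$, taken as even part, and by $h(\theta)$ on $\cH$, taken as odd part. By \eqref{eq:R} and the almost invariance of $F$, the operators $R_\theta$ define a homotopy of equivariant Kasparov $(P,\one)$-modules. At $\theta=0$ the module is degenerate. At $\theta=\pi/2$ its class is $D\circ[f]-[\eps]$.
\end{proof}

\begin{definition}
An \emph{augmented} $G$-algebra is a $G$-algebra $P$ with an equivariant homomorphism $\eps:P\to\one$. It is a \emph{Dirac algebra} if there are a classifying manifold $X$ and an equivariant homomorphism $f:P\to C_0(TX)$ which is a $K$-equivalence and satisfies $[\eps]=D\circ[f]$.
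\end{definition}

By Lemma \ref{lem:rectify}, a groupoid with a classifying manifold has a Dirac algebra.

\begin{lemma}\label{lem:BC}
Let $P$ be a Dirac algebra for $G$, and let $Y\subset G^{(0)}$ be invariant and either open or closed. Then $\eps_*:K_*(P|_Y\rtimes G|_Y)\to K_*(C^*(G|_Y))$ identifies with the Baum--Connes map of $G|_Y$. If $Y$ is open, $P|_Y$ is a Dirac algebra for $G|_Y$.
\end{lemma}

\begin{proof}
A proper $G|_Y$-space is a proper $G$-space lying over $Y$, so $X|_Y$ is a classifying space for $G|_Y$. If $Y$ is closed, we have $KK_G(C_0(Z),C_0(Y))=KK_{G|_Y}(C_0(Z|_Y),C_0(Y))$ for every $G$-compact $Z\subset X$. Thus the Baum--Connes map of $G|_Y$ is that of $G$ with coefficients in $C_0(Y)$, and the claim follows from Theorem \ref{thm:EM}.b) and the $K$-equivalence $f$. If $Y$ is open, $D$ restricts to the Dirac element of $X|_Y$. So $P|_Y$ is a Dirac algebra, and the closed case applies to the whole unit space of $G|_Y$.
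\end{proof}

\subsection{Morphisms of groupoids and Dirac algebras}

A Dirac algebra absorbs the pull-back of any other Dirac algebra. This is the only form of functoriality that we need.

\begin{lemma}\label{lem:absorb}
Let $q:G\to G'$ be a morphism of Lie groupoids, and let $P$ and $P'$ be Dirac algebras for $G$ and $G'$. Then $1\otimes q^*\eps':P\otimes q^*P'\to P$ is a $K$-equivalence.
\end{lemma}

\begin{proof}
We use primes for the data attached to $P'$. We first find a $q$-equivariant map $X\to X'$. Let $Z$ be the quotient of $\{(x,\gamma)\in X\times G';\ q(p(x))=s(\gamma)\}$ by the proper action $g\cdot(x,\gamma)=(gx,\gamma q(g)^{-1})$ of $G$. It is a second countable locally compact Hausdorff space, on which $G'$ acts by left multiplication.

This action is proper. Indeed, a compact subset of $Z$ is covered by pairs from a compact set $K_1\times K_2$. If $\eta\cdot[x,\gamma]=[x_1,\gamma_1]$ for two such pairs, then $\eta=\gamma_1q(g)\gamma^{-1}$, where $g$ belongs to the compact set $\{g\in G;\ gK_1\cap K_1\ne\emptyset\}$.

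Hence there is a $G'$-map $Z\to X'$. Composing it with $x\mapsto[x,q(p(x))]$, we get a continuous map $u:X\to X'$ with $u(gx)=q(g)u(x)$. So the morphism $X\rtimes G\to G\to G'$ factors through $X'\rtimes G'$. By Theorem \ref{thm:EM}.a), $p^*q^*D'$ is invertible in $KK_{X\rtimes G}$.

Now $\cC=C_0(TX)$ is an $X\rtimes G$-algebra. Tensoring with $\cC$ over $C_0(X)$ and then forgetting the action of $C_0(X)$, we find that $1_\cC\otimes q^*D'$ is invertible in $KK_G$. Consequently
\[
1_\cC\otimes q^*\eps'=(1_\cC\otimes q^*D')\circ(1_\cC\otimes q^*f')
\]
is a $K$-equivalence. So is $1_P\otimes q^*\eps'$, because $f\circ(1_P\otimes q^*\eps')=(1_\cC\otimes q^*\eps')\circ(f\otimes1)$.
\end{proof}

\section{The assembly map of a nicely decomposable foliation}\label{sec:assembly}

We fix a nice decomposition of $(M,\cF)$ whose groupoids have classifying manifolds. A \emph{family} is a sequence $P=(P_k,\eps_k)$ of augmented $\cG_k$-algebras. It is a \emph{Dirac family} if every $P_k$ is a Dirac algebra. The \emph{trivial family} $\one$ has $P_k=\one$ and $\eps_k=\mathrm{id}$. Tensor products of families are taken termwise, and morphisms of families are required to preserve the augmentations.

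\subsection{A telescope with coefficients}

Given a family $P$, put $I_0=0$ and
\[
B_k=P_k\rtimes\cG_k\quad(k\ge0),\qquad I_k=(P_k|_{U_k}\otimes q_k^*P_{k-1})\rtimes\cG'_k\quad(k\ge1).
\]
We denote an equivariant homomorphism and its crossed product by the same symbol. Define
\begin{align*}
\alpha_k&=(q_k)_!\circ(\eps_k\otimes1):I_k\to B_{k-1},\\
\beta_k&=1\otimes q_k^*\eps_{k-1}:I_k\to P_k|_{U_k}\rtimes\cG'_k\subset B_k,\\
\mu_k&=e_k\circ\eps_k:B_k\to A_k,
\end{align*}
with $\beta_0=0$. By the naturality of $(q_k)_!$ and by \eqref{eq:e},
\begin{equation}\label{eq:commute}
\mu_{k-1}\circ\alpha_k=e_{k-1}\circ(q_k)_!\circ(\eps_k\otimes q_k^*\eps_{k-1})=e_k\circ(\eps_k\otimes q_k^*\eps_{k-1})=\mu_k\circ\beta_k .
\end{equation}

Let $\cT(P)$ be the $C^*$-algebra of sequences $(x_k,b_k)_{k\in\N}$, tending to $0$ in norm, such that
\[
x_k\in I_k,\qquad b_k\in C([k,k+1],B_k),\qquad b_k(k)=\beta_k(x_k),\qquad b_k(k+1)=\alpha_{k+1}(x_{k+1}).
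\]
Forgetting the $b_k$ gives an exact sequence
\begin{equation}\label{eq:MV}
0\to\bigoplus_kC_0((k,k+1),B_k)\longrightarrow\cT(P)\longrightarrow\bigoplus_kI_k\to0 ,
\end{equation}
where surjectivity is seen by taking the $b_k$ affine. By \eqref{eq:commute}, the paths $\mu_k\circ b_k$ agree at the integers. Their concatenation vanishes at $0$ and at infinity. We thus obtain a $*$-homomorphism
\[
\mu_P:\cT(P)\to SA,\qquad\mu_P(x,b)(\tau)=\mu_k(b_k(\tau))\quad\text{for }\tau\in[k,k+1].
\]
The algebra $\cT(P)$, the sequence \eqref{eq:MV} and the map $\mu_P$ are natural in $P$.

\begin{definition}\label{def:assembly}
Let $P$ be a Dirac family. The \emph{left hand side} is $\Kt_i(M,\cF)=K_{i+1}(\cT(P))$. The \emph{assembly map} is
\[
\mu=(\mu_P)_*:\Kt_i(M,\cF)\to K_{i+1}(SA)=K_i(C^*(M,\cF)).
\]
\end{definition}

\begin{prop}\label{prop:canonical}
For Dirac families $P,P'$ there are canonical isomorphisms $\Theta_{P',P}:K_*(\cT(P))\to K_*(\cT(P'))$. They satisfy $(\mu_{P'})_*\circ\Theta_{P',P}=(\mu_P)_*$ and $\Theta_{P'',P'}\circ\Theta_{P',P}=\Theta_{P'',P}$.
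\end{prop}

\begin{proof}
Consider the morphism of families $1\otimes\eps':P\otimes P'\to P$. On $B_k$ it removes the factor $P'_k$, and on $I_k$ it removes the factors $P'_k|_{U_k}$ and $q_k^*P'_{k-1}$. The factor $P_k$, respectively $P_k|_{U_k}$, remains present throughout. By Lemma \ref{lem:absorb}, each removal is an isomorphism in $K$-theory. By \eqref{eq:MV} and the five lemma, so is $\cT(P\otimes P')\to\cT(P)$. By symmetry we get
\[
\Theta_{P',P}:\ K_*(\cT(P))\xleftarrow{\ \simeq\ }K_*(\cT(P\otimes P'))\xrightarrow{\ \simeq\ }K_*(\cT(P')).
\]
The first identity follows from the naturality of $\mu_P$. For the second, the same argument shows that the maps $r,r',r''$ induced in $K$-theory by projecting $P\otimes P'\otimes P''$ to its three factors are isomorphisms. They factor through the twofold products, so $\Theta_{P',P}=r'r^{-1}$, $\Theta_{P'',P'}=r''r'^{-1}$ and $\Theta_{P'',P}=r''r^{-1}$.
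\end{proof}

\subsection{Reduction to the strata}

\begin{prop}\label{prop:filtration}
Let $P$ be a Dirac family or the trivial family, and put $\bar B_k=P_k|_{Y_k}\rtimes\cG_k|_{Y_k}$. If every $\eps_k:\bar B_k\to C^*(\cG_k|_{Y_k})$ is an isomorphism in $K$-theory, then so is $\mu_P$.
\end{prop}

\begin{proof}
Let $\cT_k\subset\cT(P)$ be the ideal of sequences with $x_j=0$ and $b_j=0$ for $j>k$. Then $\cT_{-1}=0$ and $\mu_P(\cT_k)\subset SA_k$. Multiplying by cut-off functions of $\tau$ shows that the union of the $\cT_k$ is dense.

The map $(x,b)\mapsto(x_k,b_k)$ identifies $\cT_k/\cT_{k-1}$ with the mapping cone
\[
\{(x_k,b_k);\ b_k(k)=\beta_k(x_k),\ b_k(k+1)=0\}.
\]
Indeed, for $k\ge1$ such a pair is lifted by taking $b_{k-1}(\tau)=(\tau-k+1)\alpha_k(x_k)$ and all other entries zero.

Let $\bar b_k$ be the image of the path $b_k$ in $\bar B_k=B_k/(P_k|_{U_k}\rtimes\cG'_k)$. It vanishes at both ends. Since $\mu_P(x,b)(\tau)\in A_{k-1}$ for $\tau\le k$, the map induced by $\mu_P$ on the subquotients is the composition
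\[
\cT_k/\cT_{k-1}\xrightarrow{\ (x_k,b_k)\mapsto\bar b_k\ }C_0((k,k+1),\bar B_k)\xrightarrow{\ \eps_k\ }C_0\big((k,k+1),C^*(\cG_k|_{Y_k})\big)\xrightarrow{\ e_k\ }S(A_k/A_{k-1}).
\]
All three arrows are isomorphisms in $K$-theory:
\begin{itemize}
\item The first is onto, and its kernel is the mapping cone of $\beta_k:I_k\to P_k|_{U_k}\rtimes\cG'_k$. This cone has zero $K$-theory, by Lemma \ref{lem:absorb} for a Dirac family, and because $\beta_k$ is the identity for the trivial family.
\item The second is an isomorphism in $K$-theory by hypothesis.
\item The third is the isomorphism of Lemma \ref{lem:strata}, followed by extension by zero from $(k,k+1)$ to $(0,\infty)$, which is a homotopy equivalence.
\end{itemize}
By induction and the five lemma, $\cT_k\to SA_k$ is an isomorphism in $K$-theory for every $k$. We conclude by continuity of $K$-theory.
\end{proof}

\subsection{Proof of the main theorem}

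\begin{proof}[Proof of Theorem \ref{thm:main}]
a) A Dirac family $P$ exists by Lemma \ref{lem:rectify}. By Proposition \ref{prop:canonical}, Definition \ref{def:assembly} depends neither on the classifying manifolds nor on the Dirac algebras.

The augmentations form a morphism of families $\eps:P\to\one$, and $\mu_P=\mu_\one\circ\cT(\eps)$. By Proposition \ref{prop:filtration}, $\mu_\one$ identifies $K_{i+1}(\cT(\one))$ with $K_i(A)$. By Lemma \ref{lem:BC}, the map $\eps_k:B_k\to C^*(\cG_k)$ induces the Baum--Connes map $\mu_{\cG_k}$. By Lemmas \ref{lem:BC} and \ref{lem:absorb}, the map $\eps_k\circ\beta_k:I_k\to C^*(\cG'_k)$ induces $\mu_{\cG'_k}$. The sequences \eqref{eq:MV} for $P$ and for $\one$ therefore give a morphism of long exact sequences
\begin{equation}\label{eq:ladder}
\vcenter{\xymatrix@C=1.1pc{
\bigoplus\Kt_i(\cG'_k)\ar[r]\ar[d]^{\oplus\mu_{\cG'_k}}&\bigoplus\Kt_i(\cG_k)\ar[r]\ar[d]^{\oplus\mu_{\cG_k}}&\Kt_i(M,\cF)\ar[r]\ar[d]^{\mu}&\bigoplus\Kt_{i-1}(\cG'_k)\ar[d]^{\oplus\mu_{\cG'_k}}\\
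\bigoplus K_i(C^*(\cG'_k))\ar[r]&\bigoplus K_i(C^*(\cG_k))\ar[r]&K_i(C^*(M,\cF))\ar[r]&\bigoplus K_{i-1}(C^*(\cG'_k)).}}
\end{equation}

b) By Lemma \ref{lem:BC}, the map $\eps_k:\bar B_k\to C^*(\cG_k|_{Y_k})$ induces the Baum--Connes map of $\cG_k|_{Y_k}=H(\cF)|_{Y_k}$. The first assertion is thus Proposition \ref{prop:filtration}. For the second, apply Lemma \ref{lem:BC} and the five lemma to the morphism of extensions
\[
\xymatrix@R=1.4pc{
0\ar[r]&P_k|_{U_k}\rtimes\cG'_k\ar[r]\ar[d]^{\eps_k}&B_k\ar[r]\ar[d]^{\eps_k}&\bar B_k\ar[r]\ar[d]^{\eps_k}&0\\
0\ar[r]&C^*(\cG'_k)\ar[r]&C^*(\cG_k)\ar[r]&C^*(\cG_k|_{Y_k})\ar[r]&0.}
\]

c) The restriction of $\cG_k$ to the closed invariant set $Y_k$ is amenable and has a Haar system. So $\mu$ is an isomorphism by Theorem \ref{thm:Tu} and b).

The reduced norm on $A$ is given by the regular representations on the spaces $L^2(H(\cF)_y)$. For $y\in Y_k$ these vanish on $A_{k-1}$, and they induce the regular representations of $A_k/A_{k-1}=C^*(\cG_k|_{Y_k})$. The latter are jointly faithful by amenability \cite[\S6.1]{ADR}. By induction, the map from $A$ to the reduced algebra is injective, hence isometric, on every $A_k$. It is therefore an isomorphism.
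\end{proof}

\begin{remarks}\label{rem:compare}
\begin{enumerate}
\item The algebra $\cT(\one)$ is the telescopic algebra of \cite[\S3.2]{AS}, and \eqref{eq:ladder} is the property by which an assembly map is recognized in \cite[\S5.2.6]{AS}. The $K$-equivalences $f_k:P_k\to C_0(TX_k)$ carry $\alpha_k$ and $\beta_k$ to the classes induced by $D_k\otimes1$ and $1\otimes q_k^*D_{k-1}$. These are the wrong-way classes of the two projections of $TX_k|_{U_k}\times_{U_k}TX_{k-1}|_{U_k}$. So our left hand side is a model for the cone of wrong-way classes prescribed in \cite[\S5.1.3]{AS}. The theorem does not require a comparison with the deformation model of \cite[\S5.3]{AS}, and we have not made one.
\item In \cite[Theorem 5.13]{AS}, the conjecture is assumed for the groupoids involved in the decomposition. The proof there uses it for both $\cG_k$ and $\cG'_k$, which is how we stated it in Theorem \ref{thm:main}.b). Nothing is lost: by \eqref{eq:ladder} and the five lemma, if $\mu$ and all the $\mu_{\cG_k}$ are isomorphisms, then so are the $\mu_{\cG'_k}$.
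\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{ADR}
C.~Anantharaman-Delaroche and J.~Renault.
\newblock {\em Amenable groupoids}.
\newblock Monographies de L'Enseignement Math\'ematique 36, Geneva, 2000.

\bibitem{AS1}
I.~Androulidakis and G.~Skandalis.
\newblock The holonomy groupoid of a singular foliation.
\newblock {\em J. Reine Angew. Math.}, 626:1--37, 2009.

\bibitem{AS}
I.~Androulidakis and G.~Skandalis.
\newblock A Baum--Connes conjecture for singular foliations.
\newblock {\em Ann. K-Theory}, 4(4), 2019. Numbering as in arXiv:1509.05862.

\bibitem{EM}
H.~Emerson and R.~Meyer.
\newblock Dualities in equivariant Kasparov theory.
\newblock {\em New York J. Math.}, 16:245--313, 2010. Numbering as in arXiv:0711.0025.

\bibitem{Kas}
G.~G. Kasparov.
\newblock Equivariant $KK$-theory and the Novikov conjecture.
\newblock {\em Invent. Math.}, 91(1):147--201, 1988.

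\bibitem{Laf1}
V.~Lafforgue.
\newblock $K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes.
\newblock {\em Invent. Math.}, 149(1):1--95, 2002.

\bibitem{Laf2}
V.~Lafforgue.
\newblock $K$-th\'eorie bivariante pour les alg\`ebres de Banach, groupo\"\i des et conjecture de Baum--Connes. Avec un appendice d'Herv\'e Oyono-Oyono.
\newblock {\em J. Inst. Math. Jussieu}, 6(3):415--451, 2007.

\bibitem{LeGall}
P.-Y. Le~Gall.
\newblock Th\'eorie de Kasparov \'equivariante et groupo\"\i des. I.
\newblock {\em $K$-Theory}, 16(4):361--390, 1999.

\bibitem{MN}
R.~Meyer and R.~Nest.
\newblock The Baum--Connes conjecture via localisation of categories.
\newblock {\em Topology}, 45(2):209--259, 2006.

\bibitem{MW}
P.~S. Muhly and D.~P. Williams.
\newblock {\em Renault's equivalence theorem for groupoid crossed products}.
\newblock New York Journal of Mathematics Monographs 3, 2008.

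\bibitem{Ren}
J.~Renault.
\newblock Repr\'esentation des produits crois\'es d'alg\`ebres de groupo\"\i des.
\newblock {\em J. Operator Theory}, 18(1):67--97, 1987.

\bibitem{Tu1}
J.-L. Tu.
\newblock La conjecture de Baum--Connes pour les feuilletages moyennables.
\newblock {\em $K$-Theory}, 17(3):215--264, 1999.

\bibitem{Tu}
J.-L. Tu.
\newblock The Baum--Connes conjecture for groupoids.
\newblock In {\em $C^*$-algebras (M\"unster, 1999)}, pages 227--242. Springer, Berlin, 2000.

\end{thebibliography}

\end{document}
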